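# Eulerian decompositions of countable mixed graphs in the Weihrauch lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valenti proved that finding a one-way Eulerian trail in a countable graph or digraph has Weihrauch degree $\lim\times\mathsf C_{\mathbb N}'$. We extend this theorem to decompositions into $k$ one-way trails and to mixed graphs, which have both directed and undirected edges. We determine the exact degree for every $k$ in the directed and mixed cases, and show that the directed and undirected problems are equivalent exactly when $k\le2$. In mixed graphs even a single trail requires the double jump. We also give a graph-free characterization of the degree of Valenti's orientation problem.

## 1. Introduction

### Previous results

Countable graphs and digraphs with a one-way infinite Eulerian trail were characterized by Erdős, Grünwald and Vázsonyi [5] and by Nash-Williams [8]. Rothschild [9] studied decompositions into finitely many trails.

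Bean [1] showed that a computable Eulerian graph need not have a computable Eulerian trail, whereas a *highly computable* one (locally finite, with computable degrees) always does. Carrasco-Vargas [3] extended the positive result to vertices of infinite degree. Gasarch and Hirst [7] coded $\emptyset'$ into Eulerian trails. Carrasco-Vargas, Delle Rose and Rojas [4] related the complexity of the existence problem to counting ends.

The sharpest uniform results are due to Valenti [10]. His main theorem is
$$\mathsf{EP}\equiv_W\mathsf{DEP}\equiv_W\lim\times\mathsf C_{\mathbb N}',\tag{1}$$
where $\mathsf{EP}$ and $\mathsf{DEP}$ ask for a one-way Eulerian trail in a simple undirected or directed graph that has one. He also considered the problem $\mathsf{Orient}$ of orienting an instance of $\mathsf{EP}$ so that it becomes an instance of $\mathsf{DEP}$. He proved
$$\lim\nolimits_2<_W\mathsf{Orient}<_W\mathsf C_2'\sqcap\mathsf{Sort}_2,\qquad\mathsf{Orient}\not\le_W\mathsf C_{\mathbb N}.$$

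### New results

A *$k$-decomposition* of a graph is a $k$-tuple of one-way infinite trails that together use every edge exactly once. Let $\mathsf U_k$, $\mathsf D_k$ and $\mathsf M_k$ be the problems of finding a $k$-decomposition of an undirected, directed or mixed graph that has one.

Let $\mathsf{List}_m$ be the following problem: given a $\Pi^0_2$ set $B\subseteq\mathbb N$ with $|B|\le m$, output the canonical index of the finite set $B$. Note that $\mathsf{List}_0$ is trivial.

**Theorem A.** *For every $k\ge1$,*
$$\mathsf D_k\equiv_W\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_{k-1},\qquad\mathsf M_k\equiv_W\lim{}'\times\mathsf{List}_{k-1}.$$
*Moreover $\mathsf D_k<_W\mathsf M_k<_W\mathsf M_{k+1}$, and*
$$\mathsf U_1\equiv_W\mathsf D_1<_W\mathsf U_2\equiv_W\mathsf D_2<_W\mathsf U_3<_W\mathsf D_3<_W\mathsf U_4<_W\mathsf D_4<_W\cdots.$$
*This holds both for simple graphs given by characteristic functions and for multigraphs given by an enumeration of their edges.*

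Thus (1) is the first level of an infinite hierarchy. For $k\ge3$ we locate $\mathsf U_k$ in this hierarchy but do not give a product formula for it.

By Theorem A, computable instances of $\mathsf U_k$ and $\mathsf D_k$ have $\emptyset'$-computable solutions. Both this bound and Bean's theorem fail for mixed graphs.

**Theorem B.** *The problem $\mathsf M_1$ remains equivalent to $\lim'$ on simple mixed graphs of maximum degree at most $8$ with a prescribed starting vertex. Among the Eulerian graphs of this kind there are*

- *a computable one all of whose Eulerian trails compute $\emptyset''$;*
- *a highly computable one all of whose Eulerian trails compute $\emptyset'$.*

For the last result we define a problem $\mathsf{Tail}$. An instance is a sequence $x\in\{0,1,\#\}^{\mathbb N}$ that either contains infinitely many $\#$'s or converges to $0$ or $1$. Let $N(x)\le\infty$ be the number of $\#$'s. A solution is any $y\in2^{\mathbb N}$ with $y(n)=\lim x$ for all $n\ge N(x)$.

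**Theorem C.** *$\mathsf{Orient}\equiv_W\mathsf{Tail}$. A problem with values in $\mathbb N$ reduces to $\mathsf{Orient}$ if and only if it reduces to $\lim_2$.*

We use two results from [10]: the lower bounds in (1), and an orientation lemma stated in Section 7.

## 2. Conventions

A *graph* is a loopless mixed multigraph with infinitely many edges and no isolated vertices. It is given by a list $e_0,e_1,\dots$ of its edges, specifying their ends in $\mathbb N$ and the directions of the directed edges (*arcs*). Trails and orientations must respect arcs. Degrees and components ignore directions. Deleting a finite set of edges does not delete vertices, so auxiliary graphs may have finitely many isolated vertices.

Our upper bounds use only the edge list. Our lower bounds produce characteristic functions of simple graphs. This covers both representations in Theorem A.

Recall that $f\le_W g$ if there are computable $\Phi,\Psi$ such that, for every instance $u$ of $f$, $\Phi(u)$ is an instance of $g$ and $\Psi(u,z)\in f(u)$ for all $z\in g(\Phi(u))$. We use the following standard facts [2].

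- $\lim$ is equivalent to $x\mapsto x'$. It is also equivalent to deciding, for each of countably many binary sequences, whether it contains a $1$.
- $\mathsf C_{\mathbb N}'$ is equivalent to choosing an element of a nonempty $\Pi^0_2$ subset of $\mathbb N$.
- $\lim'$ is equivalent to $x\mapsto x''$, and to countably many parallel instances of $\mathsf C_{\mathbb N}'$.

The problem $\lim_2$ asks for the limit of a convergent binary sequence.

A $\Pi^0_2$ set $A$ is named by binary sequences $(q_a)_{a\in\mathbb N}$, where $a\in A$ iff $q_a$ contains infinitely many $1$'s. We need the usual uniformization.

**Lemma 1.** *From a name of $A$ one can compute a name of a $\Pi^0_2$ set $A^*$ that is empty if $A$ is empty, and otherwise consists of a single pair $(\min A,m)$.*

*Proof.* Put $(a,m)\in A^*$ iff $a\in A$ and $m$ is least such that $q_b(i)=0$ for all $b<a$ and $i\ge m$. ∎

## 3. Cuts and orientations

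Let $H$ be a graph with vertex set $V$, possibly with finitely many edges deleted. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Call $X$

- a *side* if $\delta(X)$ is finite;
- *small* if it is a finite set of vertices of finite degree;
- *large* otherwise, that is, if infinitely many edges meet it.

Sides form a Boolean algebra containing the small sets. Deleting finitely many edges changes none of these notions.

For $s=(s_1,\dots,s_k)\in V^k$, put $s(X)=|\{i:s_i\in X\}|$. Given an orientation $O$, let $\operatorname{in}(X)$ and $\operatorname{out}(X)$ count the edges entering and leaving $X$. For a side $X$ define
$$t(X)=t_{O,s}(X)=s(X)+\operatorname{in}(X)-\operatorname{out}(X).$$
The function $t$ is finitely additive, and $t(V)=k$. We say that

- $O$ is *unbiased* if, for every $X\subseteq V$, $\operatorname{in}(X)$ is finite iff $\operatorname{out}(X)$ is finite;
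- $O$ is *$s$-balanced* if $t(\{v\})=0$ for each vertex $v$ of finite degree, so that $t$ vanishes on small sets;
- $(H,s)$ is *attached* if every component containing an edge contains some $s_i$.

A *system* $\sigma$ from $s$ is a tuple of $k$ edge-disjoint finite trails, possibly of length zero, starting at $s_1,\dots,s_k$. Their last vertices are the *heads* of $\sigma$.

The next lemma is a $k$-trail form of Nash-Williams's criterion [8].

**Lemma 2.** *There is a $k$-decomposition of $H$ starting at $s$ and following $O$ if and only if*

(a) *$O$ is unbiased and $s$-balanced;*

(b) *$t(X)\ge1$ for every large side $X$;*

(c) *$(H,s)$ is attached.*

*In any such decomposition, $t(X)$ is the number of trails that eventually stay in the side $X$.*

*Proof.* A trail enters and leaves a set alternately. This gives unbiasedness and the last assertion. No trail stays in a small set, and some trail must stay in each large side. Necessity follows, (c) being obvious.

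For sufficiency, let $e$ be any edge. We find a system $\sigma$ following $O$ that contains $e$, has no trail of length zero, and has heads $w$ such that $(H-\sigma,w)$ again satisfies (a)–(c). Iterating this with the first unused edge gives a decomposition.

Passing from $(H,s)$ to $(H-\sigma,w)$ along a system following $O$ does not change $t$. It therefore preserves (a) and (b). Every head $v$ has an unused outgoing edge: otherwise unbiasedness would make $\{v\}$ small, although $t(\{v\})\ge1$.

Let $R$ be the set of vertices reachable from the $s_i$ by directed paths. Then $\operatorname{out}(R)=0$, so $R$ is a side and $t(V\setminus R)=-\operatorname{in}(R)$. Since $t\ge0$, we get $\delta(R)=\emptyset$. By (c), $R$ contains the tail of $e$. Take a shortest directed path from some $s_i$ to this tail, and append $e$. Then prolong each of the $k$ trails by one edge. Call the resulting system $\sigma$.

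Let $C$ be a component of $H-\sigma$ that contains an edge but no head. Then $t(C)=0$, so $C$ is small. In-degree equals out-degree at each of its vertices, so its edges form a closed directed trail. By (c), $C$ contains a vertex of $\sigma$. Hence there are finitely many such components, and we can splice each of them into $\sigma$. This restores (c). ∎

Being balanced is a closed condition on orientations, but being unbiased is not. The next lemma lets us use compactness nevertheless.

**Lemma 3 (density).** *Let $H$ be obtained by deleting finitely many edges from a graph with a $k$-decomposition. Let $O$ be an $s$-balanced orientation of $H$, and let $F$ be a finite set of edges. Then some unbiased $s$-balanced orientation agrees with $O$ on $F$.*

*Proof.* The decomposition induces an unbiased orientation $P$ of $H$. Let $Z$ be the set of finite-degree vertices at which $\operatorname{out}-\operatorname{in}$ differs between $P$ and $O$. This set is finite. Enlarge $F$ to contain all edges meeting $Z$.

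Let $\Delta$ consist of the edges on which $P$ and $O$ differ, directed as in $P$. It contains no arc of $H$. At every finite-degree vertex outside $Z$, it has equally many incoming and outgoing edges, and we pair these off. Following the pairings partitions $\Delta$ into directed trails, finite or infinite. Obtain $P^*$ from $P$ by reversing the finitely many of these trails that meet $F$.

The orientation $P^*$ agrees with $O$ on $F$, so it has the correct balance on $Z$. At other finite-degree vertices only pairs have been reversed. Thus $P^*$ is $s$-balanced.

Let $X\subseteq V$. If a reversed trail crosses $\delta(X)$ infinitely often, it does so infinitely often in each direction. Otherwise $P^*$ and $P$ differ on only finitely many edges of $\delta(X)$. Hence $P^*$ is unbiased. ∎

Let $G$ have a $k$-decomposition. Let $\eta(G)$ be the largest number of parts in a partition of $V$ into large sides. Lemma 2 gives $1\le\eta(G)\le k$.

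Fix such a partition $C_1,\dots,C_{\eta(G)}$. For every side $X$ and every $i$, exactly one of $C_i\cap X$ and $C_i\setminus X$ is large. Every $s$-balanced orientation therefore satisfies
$$t(X)=\sum_{i:\ C_i\cap X\text{ large}}t(C_i).\tag{2}$$
In particular, it suffices to check condition (b) on the sets $C_i$.

## 4. Upper bounds

Throughout this section $G$ has a $k$-decomposition. We write $G'$ and $G''$ for the jumps of its name. All procedures are uniform in $G$.

The oracle $G'$ enumerates the finite-degree vertices together with their complete lists of incident edges. So the $s$-balanced orientations form a $\Pi^0_1(G')$ class in Cantor space. By compactness, it is a $\Pi^0_2(G)$ condition that a given finite partial orientation extends to an $s$-balanced one.

### Certificates

As in [4], we use a maximal separation of the graph as finite advice. A *certificate of rank $j$* consists of a tuple $s\in V^k$, an orientation $\pi$ of a finite edge set $F$, and disjoint finite vertex sets $Z_1,\dots,Z_j$ whose union contains all $s_i$ and all ends of edges of $F$. Writing $C_i$ for the set of vertices connected to $Z_i$ in $G-F$, we require:

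1. the sets $C_i$ are large and partition $V$;
2. $(G,s)$ is attached;
3. $\pi$ extends to an $s$-balanced orientation;
4. $t_{\pi,s}(C_i)\ge1$ for every $i$.

Conditions 1–3 are $\Pi^0_2(G)$. Given condition 1, we have $\delta(C_i)\subseteq F$, and condition 4 can be read from the finite data. So the set $\mathrm{Cert}_j$ of certificates of rank $j$ is $\Pi^0_2(G)$.

Every certificate has rank at most $\eta(G)$. Call it *full* if its rank equals $\eta(G)$. Full certificates exist. Indeed, take a partition into $\eta(G)$ large sides, let $F$ be the union of their cuts, and take $s$ and $\pi$ from a decomposition. Since $G-F$ has finitely many components, suitable sets $Z_i$ exist.

Fix a full certificate, and let $\mathcal B$ be the nonempty $\Pi^0_1(G')$ class of $s$-balanced orientations extending $\pi$. By (2), all members of $\mathcal B$ have the same function $t$, and it is positive on large sides. Call a finite partial orientation *feasible* if it extends to a member of $\mathcal B$.

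**Lemma 4.** *A $k$-decomposition can be computed from a full certificate, $G'$, and an oracle for feasibility.*

*Proof.* Call a system $\sigma$ from $s$, with heads $w$, *viable* if the partial orientation it induces is feasible and $(G-\sigma,w)$ is attached. The system of length zero is viable.

Viability is decidable from the given oracles. Indeed, every component of $G-\sigma$ containing an edge contains a vertex of $\sigma$. So attachment says that each vertex of $\sigma$ either has no unused edge or is connected to a head in $G-\sigma$. The oracle $G'$ decides this.

Let $\sigma$ be viable. By Lemma 3, some unbiased member of $\mathcal B$ agrees with $\sigma$. Lemma 2, applied to $(G-\sigma,w)$, extends $\sigma$ to a decomposition following this orientation. Every finite initial system of that decomposition is viable.

We can therefore search for a viable extension of $\sigma$ that lengthens all trails and covers the first unused edge. Repeating this produces a decomposition. ∎

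Feasibility is trivial for digraphs, and it is always decidable from $G''$. For undirected graphs one jump suffices.

**Lemma 5.** *If $G$ is undirected, feasibility is decidable from $G'$ and the full certificate.*

*Proof.* We add edges to $\pi$ one at a time. It thus suffices to decide, for a feasible $\rho\supseteq\pi$ and an edge $e=uv$ outside its domain, whether $\rho$ remains feasible when $e$ is directed from $v$ to $u$.

Put $H=G-\operatorname{dom}\rho$ and $N=k+|\operatorname{dom}\rho|$. Call a side $Y$ *tight* if
$$|\delta_H(Y)|+\operatorname{out}_\rho(Y)-\operatorname{in}_\rho(Y)=s(Y)-t(Y).$$
For any $O\in\mathcal B$ extending $\rho$, this equation says that $O$ directs every edge of $\delta_H(Y)$ out of $Y$. So a tight side containing $u$ but not $v$ rules out the direction $v\to u$.

Conversely, suppose that this direction is infeasible. By Lemma 3, choose an unbiased $O\in\mathcal B$ extending $\rho$. It directs $e$ from $u$ to $v$. Let $X$ be the set of vertices reachable from $v$ by $O$-directed paths in $H$. Then $u\notin X$, since otherwise we could reverse a directed cycle through $e$ in $H$. No edge of $H$ leaves $X$, so $X$ is a side by unbiasedness.

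Let $Y$ be the component of $u$ in $H[V\setminus X]$, and put $Q=\delta_H(Y)$. Every edge of $Q$ is directed from $Y$ to $X$. Hence $Y$ is tight, and $|Q|\le N$ because $t(Y)\ge0$. Both $H[X]$ and $H[Y]$ are connected, so $Q$ is an inclusion-minimal edge set separating $u$ from $v$ in $H$.

The oracle $G'$ computes a finite list of separators that includes all minimal ones of size at most $N$, by the following standard branching procedure. Start with $Q=\emptyset$. If $Q$ separates $u$ from $v$, record it. Otherwise, if $|Q|<N$, find a $u$–$v$ path in $H-Q$ and branch by adding each of its edges to $Q$.

It remains to test, for each recorded $Q$, whether the component $Y$ of $u$ in $H-Q$ is tight. From $G'$ we compute $s(Y)$ and $\delta_G(Y)\subseteq Q\cup\operatorname{dom}\rho$. To compute $t(Y)$, use $G'$ to enumerate the infeasible orientations of the finite set $\delta_G(Y)$. Wait until all remaining orientations give the same value of $t(Y)$. This happens because $t(Y)$ is constant on $\mathcal B$. ∎

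**Proposition 6.** *Both $\mathsf U_k$ and $\mathsf D_k$ reduce to $\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_{k-1}$. Also $\mathsf M_k\le_W\lim'\times\mathsf{List}_{k-1}$.*

*Proof.* Apply $\mathsf{List}_{k-1}$ to the disjoint union of $\mathrm{Cert}_2^*,\dots,\mathrm{Cert}_k^*$. If the answer is nonempty, its member of highest rank gives a full certificate. Otherwise $\eta(G)=1$ and every certificate is full.

In parallel, use $\mathsf C_{\mathbb N}'$ to choose a certificate of arbitrary rank, and $\lim$ to obtain $G'$. We now have a full certificate in either case, and Lemmas 4 and 5 apply. For mixed graphs, $G''$ both finds a certificate and decides feasibility. ∎

For undirected graphs with at least three trails, we need not distinguish $\eta(G)=1$ from $\eta(G)=2$.

**Proposition 7.** *If $k\ge3$, then $\mathsf U_k\le_W\lim'\times\mathsf{List}_{k-2}$.*

*Proof.* Obtain $G''$, and list the disjoint union of $\mathrm{Cert}_3^*,\dots,\mathrm{Cert}_k^*$. If it is nonempty, proceed as above. Otherwise $\eta(G)\le2$.

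In that case we claim that a system $\sigma$ with heads $w$ extends to a decomposition iff $(G-\sigma,w)$ is attached and $G-\sigma$ has a $w$-balanced orientation. These conditions are $\Pi^0_2(G)$. Given the claim, $G''$ can find an extendible system and prolong it as in Lemma 4.

The conditions are necessary by Lemma 2. For sufficiency, work in $H=G-\sigma$ with a $w$-balanced orientation $O$. If $\eta(G)=1$, then $t=k$ on all large sides, and Lemmas 3 and 2 apply.

Now let $C$ and $V\setminus C$ be large sides. By (2) and the same two lemmas, it suffices to find a $w$-balanced orientation with $1\le t(C)\le k-1$. If $O$ is not one, we may assume $t(C)\le0$, exchanging the two sides if necessary. We show that $t(C)$ can then be increased by $2$.

Let $Z$ be small, and let $R$ be the set of vertices reachable from $C\setminus Z$ by directed paths. Suppose $R\subseteq C\cup Z$. Then $R$ differs from $C$ by a small set, so it is a large side and
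$$w(R)+\operatorname{in}(R)=t(R)=t(C)\le0.$$
Thus $R$ is a large union of components with no head, contradicting attachment.

So there is a directed path from $C\setminus Z$ to $V\setminus(C\cup Z)$. Reversing it preserves balance on $Z$ and increases $t(C)$ by $2$. Since $Z$ was arbitrary, compactness gives a $w$-balanced orientation with the increased value. Repeating this, we reach $t(C)\in\{1,2\}$, which suffices because $k\ge3$. ∎

## 5. Lower bounds

To *tie* $u$ to $v$ is to add a directed cycle $u\to\alpha\to v\to\beta\to u$, with new vertices $\alpha,\beta$. A *petal* at $v$ is a directed triangle through $v$ and two new vertices. We label new vertices by their role and the step that creates them. The graphs below are then simple, and their vertex and edge sets are decidable from the input.

By Lemma 2, in any decomposition a vertex $v$ of finite degree satisfies
$$\#\{\text{trails starting at }v\}=\operatorname{out}(v)-\operatorname{in}(v).\tag{3}$$

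### 5.1 Coding the double jump

Let $A_0,A_1,\dots$ be nonempty $\Pi^0_2$ sets, where $i\in A_n$ iff $q_{n,i}$ contains infinitely many $1$'s. Replacing $A_n$ by $A_n\times\mathbb N$, we may assume each $A_n$ is infinite. We construct a mixed graph $K$.

Start with a ray of arcs $b_0\to b_1\to\cdots$. For each pair $(n,i)$ add a disjoint *switch*, consisting of

- an undirected edge $x_{n,i}y_{n,i}$;
- an infinite ray of arcs directed towards, and ending at, $x_{n,i}$;
- an infinite undirected ray starting at $y_{n,i}$;
- a *chain* $z_0=x_{n,i},z_1,z_2,\dots$, extended by one vertex for each $1$ in $q_{n,i}$, in which consecutive vertices are joined by two new undirected paths of length two.

Let $W_n$ be the set of vertices on the rays starting at the vertices $y_{n,i}$, $i\in\mathbb N$. Let $W$ be the set of vertices in no $W_n$. Enumerate each of $W,W_0,W_1,\dots$ without repetitions, and tie consecutive vertices in each enumeration. This completes $K$. It is connected and has maximum degree at most $8$.

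Let $R$ and $R_n$ be $W$ and $W_n$ together with the new vertices of their ties. Then
$$\delta(R_n)=\{x_{n,i}y_{n,i}:i\in\mathbb N\}.$$

**Lemma 8.** *The graph $K$ has an Eulerian trail starting at $b_0$.*

*Proof.* Choose sets $I_n\subseteq A_n$ that are infinite and have infinite complement in $\mathbb N$. Orient the switches as follows.

- If $i\notin I_n$, direct $x_{n,i}\to y_{n,i}$, direct the undirected ray away from $y_{n,i}$, and orient each 4-cycle of the chain cyclically.
- If $i\in I_n$, direct that ray towards $y_{n,i}$, direct $y_{n,i}\to x_{n,i}$, and direct all edges of the infinite chain away from $x_{n,i}$.

This orientation is $(b_0)$-balanced. We show that whenever $\operatorname{out}(X)$ is finite, $X$ or its complement is small. This gives unbiasedness and $t=1$ on large sides, so Lemma 2 applies.

Only finitely many ties cross $\delta(X)$, since each crossing tie has an edge leaving $X$. So each of $R,R_0,R_1,\dots$ lies, up to finitely many vertices, in $X$ or in its complement. Infinitely many disjoint edges run in each direction between $R$ and $R_n$. Hence the same alternative holds for all these sets.

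Consequently one of $X$ and $V\setminus X$, call it $Y$, meets each of them in a finite set. Put $Y_n=Y\cap R_n$. The cuts $\delta(Y_n)$ are pairwise disjoint, and their union differs from $\delta(Y)$ by finitely many edges. By balance and connectedness, each nonempty $Y_n$ has both an entering and a leaving edge. As $\operatorname{out}(X)$ is finite, only finitely many $Y_n$ are nonempty. Thus $Y$ is small. ∎

**Lemma 9.** *Let $G$ be $K$, possibly with further edges that meet $K$ only at the vertices $b_j$. Every $k$-decomposition of $G$ uniformly computes an element of each $A_n$.*

*Proof.* The induced orientation is unbiased and $\delta(R_n)$ is infinite. So we can search for an edge traversed as $y_{n,i}\to x_{n,i}$.

Suppose $i\notin A_n$. Then the set $S$ of vertices of the chain at $x_{n,i}$, including the midpoints of its paths, is small. Sum $\operatorname{out}-\operatorname{in}$ over $S$. Ties contribute $0$, and chain edges cancel. The ray arc into $x_{n,i}$ and the edge from $y_{n,i}$ each contribute $-1$. The sum is $-2$, contradicting (3). Hence $i\in A_n$. ∎

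*Proof of Theorem B.* Lemmas 8 and 9 give the lower bound $\lim'$. By (3), every Eulerian trail of $K$ starts at its odd-degree vertex $b_0$. Proposition 6 gives the upper bound. Prescribing the start makes no difference, since in a locally finite graph it is always the unique odd-degree vertex.

Applying the reduction to a computable instance of $\lim'$ with solution $\emptyset''$ gives the first example.

For the second, fix a computable enumeration $(\emptyset'_m)$ of $\emptyset'$ and put
$$A_n=\{m:n\notin\emptyset'\text{ or }n\in\emptyset'_m\}.$$
These sets are infinite and uniformly $\Pi^0_1$, and any choice function for them computes $\emptyset'$. We can take every $q_{n,i}$ nonincreasing. It is then decidable whether a chain continues past a given vertex, so $K$ is highly computable. ∎

### 5.2 Coding finite sets

Take as a *base* either the ray of arcs $b_0\to b_1\to\cdots$ or the graph $K$. Let $(p_n)$ be binary sequences, and let $(q_a)$ and $(r_n)$ name $\Pi^0_2$ sets $A$ and $B$. Add the following decorations.

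- Tie a new vertex $c_n$ to $b_{3n}$. Give it one petal if $p_n$ contains a $1$.
- Tie a new vertex $g_n$ to $b_{3n+1}$. Give it one petal for each $1$ in $r_n$.
- Tie a new vertex $h_a$ to $b_{3\langle a,j\rangle+2}$ for each $j$ such that $j=0$ or $q_a(j)=1$.

The first and third decorations are adapted from [7] and [10].

The vertices of infinite degree are the $g_n$ with $n\in B$ and the $h_a$ with $a\in A$. Let $X_n$ consist of $g_n$ and its petal vertices. Then $|\delta(X_n)|=2$, and $X_n$ is large iff $n\in B$.

**Existence of a decomposition.** Suppose $|B|\le k-1$ and $A\cup B\ne\emptyset$. Start one trail at each $g_n$ with $n\in B$. Start $k-1-|B|$ further trails at one vertex of infinite degree. At each chosen vertex, distribute its petals (for $g_n$) or ties (for $h_a$) among the trails starting there, infinitely many to each.

The remaining decorations form at most one finite closed trail at each $b_j$. Splice these into an Eulerian trail of the base. This gives a $k$-decomposition. If $B\ne\emptyset$, the same argument works with all the $h_a$ omitted.

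**Decoding $\lim$.** In any decomposition, $p_n$ contains a $1$ iff one of the two tie edges at $c_n$ is immediately preceded on its trail by a petal edge. This is because an infinite trail using the petal must leave it. So every decomposition solves the $\lim$-instance coded by $(p_n)$, even if all directions in the graph are forgotten.

Let $\mathsf{Char}_m$ have the same instances as $\mathsf{List}_m$, but ask only for the characteristic function of $B$.

**Proposition 10.** *Let $k\ge2$. Then*

(a) $\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_{k-1}\le_W\mathsf D_k$;

(b) $\lim'\times\mathsf{List}_{k-1}\le_W\mathsf M_k$;

(c) $\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_1\le_W\mathsf U_2$;

(d) $\mathsf{Char}_{k-1}\le_W\mathsf U_k$;

(e) $\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_{k-2}\le_W\mathsf U_k$.

*Proof.* We use the ray as the base except in (b). In (c)–(e) we forget all directions. The factor $\lim$ has already been handled.

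(a) Given $A\ne\emptyset$ and an instance $B_0$ of $\mathsf{List}_{k-1}$, use $B=B_0\times A^*$, coded as a subset of $\mathbb N$. Since $t(X_n)=s(X_n)$, Lemma 2 and (3) show that $g_n$ is a starting vertex iff $n\in B$. So the starting vertices give the canonical index of $B$, and hence of $B_0$.

If $B\ne\emptyset$, any of its elements gives an element of $A$. If $B=\emptyset$, then by (3) exactly one trail starts at a finite-degree vertex. Another trail therefore starts at some $h_a$ with $a\in A$.

(b) Use the base $K$ and $A=\{0\}$. As in (a), $g_n$ is a starting vertex iff $n\in B$. Lemma 9 solves the $\lim'$-instance.

(c) Use the sets from (a). The only odd-degree vertex is $b_0$. By (3) and parity, one trail starts at $b_0$ and the other at a vertex of infinite degree.

If $B=\emptyset$, this vertex is some $h_a$ with $a\in A$. If $B=\{n\}$, both $X_n$ and its complement are large, so $t(X_n)=1$. Since $|\delta(X_n)|=2$, the number $s(X_n)$ is odd, and the second start is $g_n$. Decode as in (a).

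(d) Use $A=\{0\}$. From a decomposition we compute $t(X_n)$, using the starts and the directions in which the two edges of $\delta(X_n)$ are traversed. We have $n\in B$ iff $t(X_n)\ge1$.

(e) Given $A\ne\emptyset$ and $|B_0|\le k-2$, let $B$ be the disjoint union of $A^*$ and $B_0$. Omit all the $h_a$. As in (d), a decomposition decides membership in $B$, so it remains to bound $B$.

Let $T_m$ consist of the vertices $b_j$ with $j\ge m$, together with their decorations. Compute $m\ge1$ such that no trail starts in $T_m$. As $\delta(T_m)$ is a single edge, $t(T_m)\le1$. If some $n\in B$ had $3n+1\ge m$, then $X_n$ and $T_m\setminus X_n$ would both be large sides, giving $t(T_m)\ge2$. So $m$ bounds $B$. ∎

## 6. Separations and the proof of Theorem A

**Lemma 11.** *For every $m\ge0$, $\mathsf{List}_{m+1}\not\le_W\lim'\times\mathsf{List}_m$.*

*Proof.* Put $V_e=W_e^{\emptyset''}\cap\{0,\dots,m\}$. There are uniformly $\Pi^0_2$ sets $A_{e,i}$ such that $i\in V_e$ iff $A_{e,i}\ne\emptyset$. The disjoint union $B_e$ of the sets $A_{e,i}^*$, $i\le m$, is a uniformly computable instance of $\mathsf{List}_{m+1}$ with $|B_e|=|V_e|$.

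Suppose there is a reduction. Uniformly in $e$, the oracle $\emptyset''$ computes the answer to its $\lim'$-query and enumerates the set submitted to $\mathsf{List}_m$. This enumeration passes through at most $m+1$ finite sets, the last of which is correct. Run the backward functional on each of them in parallel, and record the cardinalities of the outputs. In this way $\emptyset''$ enumerates a set $E_e$ of at most $m+1$ numbers that contains $|V_e|$.

By the relativized recursion theorem, choose $e$ such that $W_e^{\emptyset''}$ is enumerated as follows: for $c=0,\dots,m$ in turn, wait until $c$ enters $E_e$ and then enumerate $c$.

If we waited forever at $c$, we would have $|V_e|=c\notin E_e$, which is impossible. So $E_e$ contains $0,\dots,m$, and also $|V_e|=m+1$. This contradicts $|E_e|\le m+1$. ∎

**Lemma 12.** *For every $m\ge0$, $\mathsf{Char}_{m+1}\not\le_W\lim\times\mathsf C_{\mathbb N}'\times\mathsf{List}_m$.*

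*Proof.* Say that a finite or infinite sequence *removes* $n$ if it contains $n+1$. For $x\in\mathbb N^{\mathbb N}$, let $B(x)$ be the set of numbers that $x$ does not remove. The set $S=\{x:|B(x)|\le m+1\}$ is $G_\delta$, hence Polish.

Friedberg's jump inversion [6], in its uniform form, gives a map $\gamma$ such that $\gamma(x)'\equiv_T x\oplus\emptyset'$ uniformly in $x$. Thus $x\mapsto\gamma(x)'$ is continuous, and $B(x)$ has a $\Pi^0_2$ name uniformly computable from $\gamma(x)$.

Apply a supposed reduction to this name. The name and the answer to the $\lim$-query are continuous in $x\in S$. Let $L(x)$ be the disjoint union of the set submitted to $\mathsf{List}_m$ and the uniformization of the set submitted to $\mathsf C_{\mathbb N}'$. Then:

- $1\le|L(x)|\le m+1$;
- each condition $a\in L(x)$ is closed in $S$, being $\Pi^0_1$ in $\gamma(x)'$;
- $x\mapsto\chi_{B(x)}$ is continuous on each set $\{x\in S:L(x)=E\}$.

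For a string $\tau$ and a finite set $I$, consider the closed subspace
$$S(\tau,I)=\{x\in S:\tau\prec x,\ I\subseteq B(x)\}.$$
It is nonempty whenever $|I|\le m+1$ and $\tau$ removes no element of $I$.

For $j=0,\dots,m+1$ we find a nonempty $S(\tau,I)$ with $|I|\le j$ on which $|L|\ge j+1$. The case $j=m+1$ is a contradiction. For $j=0$, take $S$ itself.

Suppose we have such a space for some $j\le m$. By the Baire category theorem, we can lengthen $\tau$, keeping the space nonempty, so that a fixed set $E$ of size $j+1$ is contained in $L(x)$ throughout $S(\tau,I)$. Choose $n\notin I$ not removed by $\tau$.

If $L\ne E$ throughout $S(\tau,I\cup\{n\})$, use that space for $j+1$. Otherwise choose $x$ in it with $L(x)=E$. By continuity, there is $\tau'$ with $\tau\preceq\tau'\prec x$ such that every $z\in S$ extending $\tau'$ with $L(z)=E$ has $n\in B(z)$. Let $\tau''$ be $\tau'$ followed by $n+1$. Then $S(\tau'',I)$ is nonempty, and $L\supsetneq E$ throughout it. ∎

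*Proof of Theorem A.* Proposition 6 gives the upper bounds in the two formulas. For $k\ge2$, the lower bounds are Proposition 10(a),(b). For $k=1$ they come from (1) and Theorem B.

Proposition 6 now gives $\mathsf U_k\le_W\mathsf D_k$. Equivalence for $k=1,2$ follows from (1) and Proposition 10(c).

By Lemma 11, $\mathsf D_{k+1}\not\le_W\mathsf M_k$. Since $\mathsf D_k\le_W\mathsf M_k$ for all $k$, both hierarchies are strictly increasing. Computable instances of $\mathsf D_k$ have $\emptyset'$-computable solutions, whereas $\lim'\le_W\mathsf M_k$. Hence $\mathsf D_k<_W\mathsf M_k$.

Finally, let $k\ge3$. Proposition 10(e) gives $\mathsf D_{k-1}\le_W\mathsf U_k$, and this is strict by Proposition 10(d) and Lemma 12. Proposition 7 gives $\mathsf U_k\le_W\mathsf M_{k-1}$. Since $\mathsf D_k\not\le_W\mathsf M_{k-1}$, we obtain $\mathsf U_k<_W\mathsf D_k$. ∎

## 7. The orientation problem

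We prove Theorem C. In this section, *Eulerian* means having a one-way Eulerian trail. We use two known results.

- **[5].** A countably infinite simple undirected graph is Eulerian iff it is connected, has at most one odd-degree vertex, has a vertex of odd or infinite degree, and has exactly one infinite component after the deletion of any finite set of edges.
- **[10, Section 4].** From such a graph one can uniformly compute an orientation $D^0$ such that $D^0$ or its reverse $D^1$ is Eulerian.

### $\mathsf{Tail}\le_W\mathsf{Orient}$

Given $x$, build a path starting from a single vertex $v_0$. At step $n$, add a vertex $v_{n+1}$ and an edge $f_n$ that extend the path to the left if $x(n)=0$, and to the right otherwise. When the $j$-th $\#$ is read, for $j\ge1$, also add an undirected tie between $v_j$ and $v_0$.

If $N(x)<\infty$, the graph is a ray with finitely many cycles attached, so it is Eulerian. If $N(x)=\infty$, then $v_0$ has infinite degree and at most one vertex has odd degree. After deleting finitely many edges, all but finitely many vertices remain connected to $v_0$. So the graph is again Eulerian.

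Given an Eulerian orientation, put $y(n)=1$ iff $f_n$ points to the right. Suppose $n\ge N(x)$. Then $v_0,\dots,v_{N(x)}$ all lie on one side of $f_n$, so $f_n$ is a bridge. An Eulerian trail must cross it towards its infinite side, which is the right side iff $\lim x=1$. Thus $y(n)=\lim x$.

### $\mathsf{Orient}\le_W\mathsf{Tail}$

Given $G$, compute $D^0$. Search successively for edge-disjoint directed cycles $\Gamma_0,\Gamma_1,\dots$ in $D^0$, where $\Gamma_n$ contains the first edge not covered by the earlier cycles. Let $N\le\infty$ be the number of cycles found.

We claim that $N<\infty$ iff $G$ has an odd-degree vertex. If $N=\infty$, the cycles partition the edges, so there is no such vertex.

Conversely, suppose there is none. Since $D^0$ or its reverse is Eulerian, $D^0$ is unbiased and has equal in- and out-degree at every finite-degree vertex. Every side is small or has small complement. So $\operatorname{in}(X)=\operatorname{out}(X)$ for all $X\subseteq V$, and this persists when finitely many directed cycles are deleted. Let $u\to v$ be a remaining edge. The set reachable from $v$ along remaining edges has no remaining edge leaving it, hence none entering it, and so it contains $u$. Thus every search succeeds, proving the claim.

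Define $x(r)=\#$ if a new cycle is found at stage $r$, allowing at most one per stage. At other stages take the least pair $(v,m)$ with $m\le r$, in a fixed enumeration of pairs, such that $v$ meets an odd number of $e_0,\dots,e_m$ and none of $e_{m+1},\dots,e_r$. Put $x(r)=1$ if this pair exists and more of these edges enter $v$ than leave it in $D^0$. Otherwise put $x(r)=0$.

If $G$ has an odd-degree vertex, the chosen pair eventually identifies that vertex and all its edges. By (3), $x$ then converges to the index $i$ for which $D^i$ is Eulerian. Hence $x$ is an instance of $\mathsf{Tail}$, and $N(x)=N$.

Let $y$ be a solution. Orient each $\Gamma_n$ as in $D^{y(n)}$. If $N<\infty$, orient all remaining edges as in $D^{y(N)}$.

*This orientation is Eulerian.* If $N<\infty$, it arises from the Eulerian orientation $D^{\lim x}$ by reversing finitely many directed cycles. This preserves the conditions of Lemma 2. If $N=\infty$, it is an edge-disjoint union of directed cycles, so it is unbiased and $t(X)=s(X)$. Start at a vertex of infinite degree. That vertex belongs to every large side and to no small set, so Lemma 2 applies.

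*This orientation is computable from $G$ and $y$.* To orient $e_m$, find the least $j\le m$ such that $y$ is constant on $[j,m]$. Then $N\ge j$, because $y$ is constant from position $N$ onwards. So we can compute $\Gamma_0,\dots,\Gamma_{j-1}$. If $e_m$ lies on one of these cycles, its direction is known. Otherwise, either it lies on some $\Gamma_n$ with $j\le n\le m$, or it is never covered and $j\le N\le m$. In both cases it is oriented as in $D^{y(m)}$.

### Problems with values in $\mathbb N$

We have $\lim_2\le_W\mathsf{Tail}$, by using no $\#$ and reading $y(0)$.

Conversely, let $f$ have values in $\mathbb N$ and reduce to $\mathsf{Tail}$ via $\Phi,\Psi$. Given an instance $u$, put $x=\Phi(u)$. At least one of $0^\omega$ and $1^\omega$ solves $x$. So we can find $i<2$ and $m$ such that $\Psi(u,\cdot)$ outputs a number after reading only the prefix $i^m$.

If $N(x)\ge m$ or $\lim x=i$, this prefix extends to a solution, and the number is correct. Otherwise $(1-i)^\omega$ solves $x$, and we run $\Psi$ on that sequence instead.

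To tell which case holds, consider at each stage $r$ the statement "at least $m$ symbols $\#$ have appeared, or $x(r)=i$". Its truth value converges, and the limit is true exactly in the first case. One application of $\lim_2$ therefore solves $f$. This completes the proof of Theorem C. ∎
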